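\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\tw}{\tilde w}
\newcommand{\tv}{\tilde v}
\begin{document}

\begin{center}
{\bf \Large Nonlinear waves with walk-off: all meromorphic
travelling waves of the optical cascading equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hermite's elliptic functions of the second kind give exact travelling
waves of the nonintegrable optical cascading equations with arbitrary
walk-off. The solutions are labelled by the roots of one quadratic
equation and are not phase-locked when the effective walk-off is
nonzero. The five known Lam\'e families are their limits at zero
walk-off. We determine all travelling waves with meromorphic envelope
and, for nonzero walk-off, decide which of them are regular on the real
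line. They include cnoidal waves of every modulus and two kinds of
solitary waves. The construction extends to the three-wave system.
\end{abstract}

\section{Introduction}

This paper concerns exact periodic solutions of the optical cascading
equations. The elliptic solutions of \cite{lwm}, arranged in five
spectral families by Kostov \cite{kos}, are phase-locked, and they exist
only when the effective walk-off between the harmonics is zero. We
remove both restrictions (Theorem \ref{t1}), show that the resulting
list of meromorphic solutions is complete (Theorem \ref{t2}), and select
the physical waves (Theorems \ref{t3} and \ref{t4}). The three-wave
system is treated as a second example.

\section{Optical cascading equations and solutions without phase
locking}

The envelopes $a_1$ of the fundamental wave and $a_2$ of the second
harmonic obey
\begin{equation}\label{oce}
ia_{1t}-\frac r2a_{1xx}+\bar a_1a_2=0,\qquad
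ia_{2t}-\beta a_2-i\delta a_{2x}-\frac\alpha2a_{2xx}+a_1^2=0,
\end{equation}
with $r=\pm1$ and real $\alpha\ne0$, $\beta$, $\delta$. After an
exponential factor is moved into the envelopes, a travelling wave of
velocity $c$ takes the form
\[
a_1=3\sqrt{|\alpha|}\,W(\xi)e^{i(\Omega t-rcx)},\qquad
a_2=3rV(\xi)e^{2i(\Omega t-rcx)},\qquad \xi=x-ct .
\]
We impose no condition on the phases of $W$ and $V$. Equations
(\ref{oce}) become
\begin{equation}\label{WV}
W''=aW+6\bar WV,\qquad V''+idV'=bV+6\epsilon W^2,
\end{equation}
where $\epsilon=\mathrm{sign}(r\alpha)$ and
\[
a=c^2-2r\Omega,\quad b=4c^2-\frac2\alpha(2r\delta c+2\Omega+\beta),
\quad d=\frac2\alpha\bigl(\delta+(1-2r\alpha)c\bigr).
\]
We call $d$ the effective walk-off. A phase-locked wave with nonconstant
amplitudes requires $d=0$ \cite[Sect.~III]{lwm}. This fixes the velocity
if $2\alpha\neq r$. For spatial beams, where $2\alpha=r$, it cannot hold
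unless $\delta=0$.

Define $s,C_1,C_2$ by
\begin{equation}\label{par}
s=-\frac{id}{14},\qquad a=s^2-6(C_1+C_2),\qquad b=-48s^2-12C_1 .
\end{equation}
The functions $w=W$, $\tw=\epsilon\bar W$, $v=\epsilon V$,
$\tv=\epsilon\bar V$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
w''&=aw+6\tw v,&\qquad v''-14sv'&=bv+6w^2,\\
\tw''&=a\tw+6w\tv,& \tv''+14s\tv'&=b\tv+6\tw^2 .
\end{aligned}
\end{equation}
Until Section \ref{sreal} we regard (\ref{sys}) as a system for four
functions of a complex variable $z$, with complex $s,C_1,C_2$. It is
invariant under translations and under the gauge transformations
$(w,\tw,v,\tv)\mapsto(\gamma w,\gamma^{-1}\tw,\gamma^2v,\gamma^{-2}\tv)$.
The substitution
\begin{equation}\label{ans}
w=e^{2sz}\psi_1(z),\quad v=e^{5sz}\psi_2(-z),\quad
\tw(z)=w(-z),\quad\tv(z)=v(-z)
\end{equation}
reduces it to $D_1=D_2=0$, where
\begin{align*}
D_1&=\psi_1''+4s\psi_1'+(3s^2+6C_1+6C_2)\psi_1
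     -6e^{sz}\psi_1(-z)\psi_2(-z),\\
D_2&=\psi_2''+4s\psi_2'+(3s^2+12C_1)\psi_2-6e^{sz}\psi_1(-z)^2 .
\end{align*}

We say that $\psi$ has {\it type} $C$ if
\[
\psi=z^{-2}+sz^{-1}+\bigl(C+\tfrac16s^2\bigr)(1-sz)+O(z^2).
\]
Let $\psi_j,\psi_k,\psi_l$ have types $C_j,C_k,C_l$, and put
$K=3s^2+6C_k+6C_l$. Multiplying the series shows that
$\psi_j''+4s\psi_j'+K\psi_j$ and $6e^{sz}\psi_k(-z)\psi_l(-z)$ have the
same polar part,
\begin{equation}\label{polar}
6z^{-4}-6sz^{-3}+(K-4s^2)z^{-2}+sKz^{-1}.
\end{equation}
Hence $D_1,D_2$ are holomorphic at $0$ when $\psi_1,\psi_2$ have types
$C_1,C_2$.

Let $\wp$ be the Weierstrass function with invariants $g_2,g_3$,
possibly degenerate, and let $L$ be its set of poles. To a point $(P,Y)$
of the cubic $Y^2=4P^3-g_2P-g_3$ and a number $\kappa$ we attach the
{\it Hermite function} $f$ with data $(\kappa,P,Y)$:
\begin{equation}\label{her}
\frac{f'}f=\kappa+\frac{\wp'+Y}{2(\wp-P)},\quad
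f=\frac1z+\kappa+\frac{\kappa^2-P}2z
+\frac{\kappa^3-3\kappa P+Y}6z^2+\cdots
\end{equation}
Its Laurent coefficients are polynomials in $\kappa,P,Y,g_2,g_3$, and
$f(z)f(-z)=P-\wp(z)$. If $\Delta=g_2^3-27g_3^2\neq0$ and
$(P,Y)=(\wp(\rho),\wp'(\rho))$, then \cite{ww}
\[
f=\frac{\sigma(\rho-z)}{\sigma(\rho)\sigma(z)}\,
e^{(\kappa+\zeta(\rho))z}.
\]
A shift by a period multiplies $f$ by a constant. An entire function
with the same multipliers is zero, because its quotient by $f$ is
elliptic, has at most one simple pole per cell and vanishes at $0$.

If $\Delta=0$, then $g_2=\frac43\theta^4$ and
$\wp=T^2-\frac23\theta^2$, where
\[
T=\theta\coth\theta z,\qquad S=\theta/\sinh\theta z,\qquad
U=S^2=T^2-\theta^2=-T',
\]
and $T=S=1/z$ for $\theta=0$. The Hermite functions are then
$f=e^{kz}(T-\tau)$, with
\begin{equation}\label{deg}
\begin{gathered}
\kappa=k-\tau,\qquad P=\tau^2-\tfrac23\theta^2,\qquad
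Y=-2\tau(\tau^2-\theta^2),\\
sf-f'=e^{kz}\bigl(U+(s-k)(T-\tau)\bigr).
\end{gathered}
\end{equation}
The values $\tau=\pm\theta$ give the singular point of the cubic and
$f=e^{\kappa z}S$.

By (\ref{her}), the function $sf-f'$ has type $C$ exactly when
\begin{equation}\label{PY}
\begin{aligned}
P&=P(\kappa,C):=\kappa^2-2s\kappa+2C+\tfrac13s^2,\\
Y&=Y(\kappa,C):=2\kappa\bigl((\kappa-s)(\kappa-2s)+3C\bigr).
\end{aligned}
\end{equation}
Eliminating $C$ gives the spectral equation
\begin{equation}\label{spec}
\kappa^3-3\kappa(P+s^2)+Y=0 .
\end{equation}
For $s=0$ it describes the spectral curve of the two-gap Lam\'e
potential. For the functions (\ref{deg}) it reads
\begin{equation}\label{specd}
k(k^2+2\theta^2-3s^2)=3\tau(k^2-s^2).
\end{equation}

We look for $\psi_1=sf-f'$ and $\psi_2=sh-h'$, where $f,h$ have data
$(\kappa,P_1,Y_1)$ and $(\lambda,P_2,Y_2)$. The types prescribe
\[
P_1=P(\kappa,C_1),\quad Y_1=Y(\kappa,C_1),\quad
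P_2=P(\lambda,C_2),\quad Y_2=Y(\lambda,C_2).
\]
With $n=2\kappa+\lambda-s$, we impose the tangent relations
\begin{equation}\label{tan}
2P_1+P_2=n^2,\quad Y_1-Y_2=2n(P_1-P_2),\quad g_2=12P_1^2-4nY_1 .
\end{equation}
To solve them, put
\begin{align}
F&=s\kappa^2-(C_1-C_2)\kappa-sC_2,\qquad
G=\kappa^2+2\kappa\lambda-2C_1-C_2,\nonumber\\
g&=\tfrac43s^4+4C_1(6C_1-3C_2-10s\kappa).\label{g}
\end{align}
Expanding both sides verifies the polynomial identities
\begin{align*}
n^2-2P_1-P_2&=2G,\\
2n(P_1-P_2)-(Y_1-Y_2)&=2(\kappa-\lambda+s)G-6F,\\
12P_1^2-4nY_1&=g-4\bigl((\kappa-s)(\kappa-2s)+3C_1\bigr)G
-4(\kappa-2s)F .
\end{align*}
Thus (\ref{tan}) is equivalent to
\begin{equation}\label{FG}
F=0,\qquad G=0,\qquad g_2=g .
\end{equation}

Assume $F=0$, and set $g_2=g$ and $g_3=4P_1^3-g_2P_1-Y_1^2$. Suppose
first that $\kappa Y_1\Delta\ne0$, and determine $\lambda$ from $G=0$.
Then (\ref{tan}) says that the tangent to the cubic at
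$(P_1,Y_1)=(\wp(\rho),\wp'(\rho))$ has slope $2n$ and meets the cubic
again at $(P_2,Y_2)$. So the second point corresponds to $-2\rho$, and
$n=\zeta(2\rho)-2\zeta(\rho)$. It follows that $e^{-sz}f^2h$ is
elliptic. Therefore $D_1$ has the multipliers of $f$ and $D_2$ has those
of $h$. Both are entire by (\ref{polar}), so both vanish.

To remove the restriction, define $v=(w''-aw)/(6w(-z))$. The Laurent
coefficients of $w$, $v$, $D_1$, $D_2$ are then polynomials in
$(s,\kappa,C_1,C_2)$. The hypersurface $F=0$ is irreducible, since $F$
is linear in $C_1$ with coprime coefficients. At its point $(1,2,3,2)$
we have $Y_1=36$ and $g_2=-284/3$, so $\Delta<0$. Hence the points with
$\kappa Y_1\Delta\neq0$ are dense in it, and $D_1=D_2=0$ on all of it.
In the same way, whenever $\kappa\neq0$ the point $(P_2,Y_2)$ lies on
the cubic and $\psi_2=sh-h'$.

It remains to find $\psi_2$ for $\kappa=0$, which is a root exactly when
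$sC_2=0$. We note that
\begin{equation}\label{exp}
e^{sz}(\wp+A)\ \mbox{has type } C\iff A=C-\tfrac13s^2,\quad sC=0 .
\end{equation}
Let $sC_2=0$, let $P=P(0,C_1)$ be a root of $4P^3-g_2P-g_3$, and take
\begin{equation}\label{half}
f=\sqrt{\wp-P},\qquad\psi_1=sf-f',\qquad
\psi_2=e^{sz}\bigl(\wp+C_2-\tfrac13s^2\bigr).
\end{equation}
Here $f$ is odd, $f''=(2\wp+P)f$ and $f'^2=\wp^2+P\wp+P^2-g_2/4$.
Substitution gives
\begin{equation}\label{halfD}
D_1=0,\qquad D_2=e^{sz}\bigl(g_2-g|_{\kappa=0}\bigr).
\end{equation}
We have proved the following.

\begin{theorem}\label{t1}
Let $s,C_1,C_2$ be arbitrary and let $\kappa$ be a root of
\begin{equation}\label{quad}
s\kappa^2-(C_1-C_2)\kappa-sC_2=0 .
\end{equation}
Put $P=P(\kappa,C_1)$, $Y=Y(\kappa,C_1)$ and
\[
g_2=\tfrac43s^4+4C_1(6C_1-3C_2-10s\kappa),\qquad g_3=4P^3-g_2P-Y^2,
\]
and let $f$ be the Hermite function with data $(\kappa,P,Y)$. Then
\[
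w=e^{2sz}(sf-f'),\quad v=e^{5sz}\psi_2(-z),\quad
\tw(z)=w(-z),\quad\tv(z)=v(-z)
\]
is a meromorphic solution of (\ref{sys}). For $\kappa=0$ the function
$\psi_2$ is given by (\ref{half}). Otherwise $\psi_2=sh-h'$, where $h$
has data $(\lambda,P(\lambda,C_2),Y(\lambda,C_2))$ and
$\lambda=(2C_1+C_2-\kappa^2)/(2\kappa)$.
\end{theorem}

Comparison with (\ref{deg}) gives two degenerate cases needed below:
\begin{align}
C_1=0&\ \Longrightarrow\ \Delta=0,\quad\theta^2=s^2,\quad\tau=s-\kappa;
\label{d1}\\
s=0,\ C_1=C_2&\ \Longrightarrow\ \Delta=0,\quad\theta^2=-3C_1,\quad
\tau=-\kappa,\quad w=v=U.\label{d2}
\end{align}

For $s=0$ one may also take $\psi_j=\wp+C_j$. Then $D_1=6C_1^2-g_2/2$
and $D_2=12C_1C_2-6C_1^2-g_2/2$. This gives the known solutions
\cite{lwm}
\begin{equation}\label{old}
w=\tw=\wp+C_1,\quad v=\tv=\wp+C_2,\quad g_2=12C_1^2,\quad
s=C_1(C_1-C_2)=0,
\end{equation}
with $g_3$ arbitrary.

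Exact periodic waves of (\ref{oce}) were found by Ferro and Trillo
\cite{ft}, by Parker and Tsoy \cite{pt}, and systematically, in the
phase-locked case, by Lafortune, Winternitz and Menyuk \cite{lwm}.
Kostov \cite{kos} related them to the five band edges of the two-gap
Lam\'e operator. Walking solitons \cite{tmm} and more general periodic
arrays \cite{kar} were obtained numerically. Sigma-function solutions
are known for the integrable coupled-mode equations without dispersion
\cite{hes}. We know of no earlier elliptic solutions of (\ref{WV}) with
$d\neq0$. Cancelling the poles of functions of the second kind is
Hermite's method for linear equations \cite{ww}, developed by Krichever
\cite{kri}. It works here because the reflection in (\ref{ans}) halves
the number of conditions.

\section{Meromorphic solutions and completeness of the list}

Let $(w,\tw,v,\tv)$ be any solution of (\ref{sys}) that is meromorphic
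in $\mathbb C$ and has no component identically zero. We use the first
integrals
\begin{align*}
J&=w'\tw-w\tw'+v'\tv-v\tv'-14sv\tv,\\
H&=w'\tw'+\tfrac12v'\tv'-aw\tw-\tfrac12bv\tv-3(\tw^2v+w^2\tv).
\end{align*}
Let $u_1,\ldots,u_4$ be the logarithmic derivatives of $w,\tw,v,\tv$.
The system reads
\begin{align*}
A_1&:=u_1'+u_1^2-a=6\tw v/w,&A_3&:=u_3'+u_3^2-14su_3-b=6w^2/v,\\
A_2&:=u_2'+u_2^2-a=6w\tv/\tw,&A_4&:=u_4'+u_4^2+14su_4-b=6\tw^2/\tv,
\end{align*}
so that
\begin{equation}\label{AA}
A_1A_3=A_2A_4=36w\tw,\qquad A_1A_2=36v\tv .
\end{equation}

{\it Orders of the poles.} Where $w,\tw$ are holomorphic, so are
$v,\tv$. By symmetry it suffices to consider a pole of $w$, say
$w\asymp z^{-2-p}$. The equations for $v$ and $w$ show that $v$ has a
pole, $v\asymp z^{-2-2p}$, and $\tw\asymp z^{-2+p}$. Each $A_j$ has at
most a double pole, so by (\ref{AA}) each has exactly a double pole. In
particular $\tv\asymp z^{-2+2p}$. The leading terms of $A_1A_3=A_2A_4$
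now give
\[
(p+2)(p+3)(2p+2)(2p+3)=(p-2)(p-3)(2p-2)(2p-3),
\]
that is, $p(p^2+3)=0$. Hence $p=0$, and all four components have double
poles at the same points. The leading coefficients satisfy $v_0=w_0^2$,
$\tv_0=\tw_0^2$ and $w_0\tw_0=1$. A gauge transformation makes them all
equal to $1$. We call the resulting series normalized.

{\it Uniqueness of the series.} Suppose that two normalized series first
differ in the coefficients of $z^{j-2}$, $j\geq1$, by $x_1,\ldots,x_4$.
With $N=(j-2)(j-3)/6$,
\begin{equation}\label{lin}
Nx_1=x_2+x_3,\quad Nx_2=x_1+x_4,\quad Nx_3=2x_1,\quad Nx_4=2x_2 .
\end{equation}
The determinant is $(N^2-1)(N^2-4)$, so $j=5$ or $j=6$. For $j=5$ the
difference is $x_1(1,-1,2,-2)$, and the values of $J$ differ by $30x_1$.
For $j=6$ it is $x_1(1,1,1,1)$, and the values of $H$ differ by
$-42x_1$. Thus $J$ and $H$ determine the normalized series.

If the solution has a pole, we move it to $0$ and normalize there. Three
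consequences follow.
\begin{enumerate}
\item Translation by any pole acts as a gauge transformation. So the
poles form a discrete group $L$, and the $u_j$ are $L$-periodic.
\item The map $(w,\tw,v,\tv)(z)\mapsto(\tw,w,\tv,v)(-z)$ preserves
(\ref{sys}), $J$ and $H$. So the solution has the form (\ref{ans}).
\item By (\ref{polar}), and because (\ref{lin}) is nonsingular for
$j\le3$, the functions $\psi_1,\psi_2$ have types $C_1,C_2$.
\end{enumerate}
In view of the third fact, Section 2 identifies the solution in each of
the following situations.
\begin{itemize}
\item[(a)] $\psi_1=sf-f'$ and $\psi_2=sh-h'$, where the data of the
Hermite functions $f,h$ satisfy (\ref{tan}) with $n=2\kappa+\lambda-s$.
By (\ref{PY}) and (\ref{FG}), this is a solution of Theorem \ref{t1}.
\item[(b)] $\psi_1=sf-f'$, where $f$ has data $(0,P,0)$, and
$\psi_2=e^{sz}(\wp+A)$. By (\ref{exp})--(\ref{halfD}), this is the
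solution of Theorem \ref{t1} with $\kappa=0$.
\item[(c)] $s=0$ and each $\psi_j-\wp$ is constant. This is (\ref{old}).
\end{itemize}
We show that one of them occurs whenever there is a pole.

{\it Rank two.} Let $L$ be a lattice. The function
$w^2\tv=e^{-sz}\psi_1^2\psi_2$ is elliptic. By Legendre's relation, the
multipliers of $\psi_1$ are those of an exponential or of a Hermite
function $f$.

In the first case $\psi_1=e^{kz}(\wp+A)$ and
$\psi_2=e^{(s-2k)z}(\wp+B)$. Both residues equal $s$, so $k=s=0$ and (c)
holds.

In the second case $\psi_1=sf-f'$, because the difference is entire. Let
$\rho$ be the point of $f$. If $2\rho\in L$, then $Y_1=0$ and
$\psi_2=e^{(s-2\kappa)z}(\wp+A)$. The residue gives $\kappa=0$, which is
(b). If $2\rho\notin L$, take $h$ with point $-2\rho$ and
$\lambda=s-2\kappa+\zeta(2\rho)-2\zeta(\rho)$. It has the multipliers of
$\psi_2$, so $\psi_2=sh-h'$. The duplication formulae are (\ref{tan}),
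so (a) holds.

{\it Growth in the remaining cases.} Put $\ell_j=A_j'/A_j$. Then
\[
u_2=-u_1+\ell_1+\ell_3,\quad u_3=2u_1-\ell_3,\quad
u_4=-2u_1+\ell_1+\ell_2+\ell_3 .
\]
In the identity $36J=A_1A_3(u_1-u_2)+A_1A_2(u_3-u_4-14s)$ we write
$u_j'=(u_j'/u_j)u_j$, taking the quotient to be $0$ if $u_j\equiv0$, and
insert these expressions. The result is
\begin{equation}\label{five}
12u_1^5+b_4u_1^4+\cdots+b_0=0,\qquad\mbox{hence}\quad
|u_1|\le1+\sum|b_i|,
\end{equation}
where the $b_i$ are polynomials in the $\ell_j$ and the $u_j'/u_j$.

Let $m(R,\cdot)$, $\mathcal N(R,\cdot)$, $\mathcal T(R,\cdot)$ be
Nevanlinna's proximity, counting and characteristic functions, and put
$\mathcal T=\sum_j\mathcal T(R,u_j)$. The lemma on the logarithmic
derivative \cite{hay} states that
$m(R,y'/y)=O(\log R+\log^+\mathcal T(R,y))$ outside a set of $R$ of
finite measure. With (\ref{five}) and (\ref{AA}), it bounds the
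proximity functions of $u_j$, $A_j$, $w\tw$ and $v\tv$ by
$O(\log R+\log^+\mathcal T)$. The poles of the $u_j$ are simple and lie
at zeros or poles of $w\tw$ or $v\tv$. The first main theorem therefore
gives
\[
\mathcal T=O\bigl(\mathcal N(R,w\tw)+\log R\bigr)
\]
outside the exceptional set.

If there is at most one pole, then $\mathcal T=O(\log R)$ and the $u_j$
are rational. In this case we put $\theta=0$. If
$L=(\pi i/\theta)\mathbb Z$, then $\mathcal T=O(R)$. A nonconstant $u_j$
then takes each value only finitely often modulo $L$, so by Picard's
theorem it is rational in $e^{2\theta z}$. In both cases the $u_j$ and
$A_j$ are rational functions of $T$. Since
$d/dz=-(T^2-\theta^2)\,d/dT$, the logarithmic derivative of such a
function is finite at $T=\pm\theta$. By (\ref{five}), all $u_j$ and
$A_j$ are finite there too.

If the solution has no pole, (\ref{AA}) shows that $w\tw$ and $v\tv$ are
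nonzero constants. The $u_j$ then have no poles and are constant. The
solution is a plane wave $w=w_0e^{kz}$, $v=v_0e^{2kz}$.

{\it Rank zero or one.} Now $w(z)w(-z)$ is a quartic polynomial in $T$,
so $w$ has $l\le2$ zeros modulo $L$. Let $q$ be the monic polynomial
whose roots are the values of $T$ at these zeros. The roots differ from
$\pm\theta$. The logarithmic derivative of $w/(S^{2-l}q(T))$ is a
rational function of $T$ without poles, so
\[
w=e^{kz}S^{2-l}q(T).
\]
From $v=A_1w/(6\tw)$ we see that $e^{-2kz}v$ is rational in $T$ and
finite at $\pm\theta$. It is therefore a monic quadratic polynomial in
$T$. Put $k_1=k-2s$, $k_2=s-2k_1$ and $\mu_j=s-k_j$. Since $\psi_2$ has
residue $s$,
\[
\psi_2=e^{k_2z}(U+\mu_2T+B_2).
\]
If $\mu_2\ne0$, then $\psi_2=sh-h'$ with $h=e^{k_2z}(T-\tau_2)$ and
$\tau_2=-B_2/\mu_2$.

Let $l=1$. Then $\psi_1=sf-f'$ with $f=e^{\kappa z}S$, where
$\kappa=k_1$ and $\mu_2=2\kappa$. For $\kappa=0$ we have (b). Otherwise
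$P_1=\theta^2/3$, $Y_1=0$ and $n=-\tau_2$. Then (\ref{tan}) follows at
once from (\ref{deg}), so (a) holds.

Let $l=0$ or $l=2$. Then $\psi_1=e^{k_1z}(U+\mu_1T+B_1)$ and
$2\mu_1+\mu_2=2s$. If $\mu_1\neq0$, then $\psi_1=sf-f'$ with
$f=e^{k_1z}(T-\tau_1)$ and $\tau_1=-B_1/\mu_1$. Derivatives of
polynomials in $T$ are divisible by $U$, so in this case $D_2=0$ gives,
modulo $U$,
\begin{equation}\label{modU}
\mathrm{const}\cdot(\mu_2T+B_2)=6\mu_1^2(2\tau_1T+\tau_1^2+\theta^2).
\end{equation}
There are four possibilities.
\begin{itemize}
\item $\mu_1\mu_2\ne0$. Equation (\ref{modU}) gives
\begin{equation}\label{dup}
\tau_1^2+2\tau_1\tau_2+\theta^2=0 .
\end{equation}
Here $n=-2\tau_1-\tau_2$. From (\ref{deg}) and (\ref{dup}),
\begin{align*}
2P_1+P_2&=2\tau_1^2+\tau_2^2-2\theta^2=n^2,\\
Y_1-Y_2&=-2(\tau_1^2-\tau_2^2)(2\tau_1+\tau_2)=2n(P_1-P_2),\\
12P_1^2-g_2&=4(\tau_1^2-\theta^2)(3\tau_1^2-\theta^2)=4nY_1 .
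\end{align*}
So (a) holds.
\item $\mu_1\neq0$, $\mu_2=0$. Then $k_1=0$, and (\ref{modU}) gives
$\tau_1=0$. So (b) holds.
\item $\mu_1=0$, $\mu_2\neq0$. Then $k_2=-s\neq0$, and (\ref{specd}) for
$h$ gives $\theta^2=s^2$. By (\ref{exp}), $B_1=(\theta^2-s^2)/3=0$. Thus
$\psi_1=sf-f'$ with $f=e^{sz}(T-\tau_1)$ for every $\tau_1$. We choose
$\tau_1$ to satisfy (\ref{dup}) and obtain (a) as in the first case.
\item $\mu_1=\mu_2=0$. Then $s=0$ and (c) holds.
\end{itemize}
This completes the proof of the classification.

\begin{theorem}\label{t2}
Up to a translation and a gauge transformation, every meromorphic
solution of (\ref{sys}) with no component identically zero is a plane
wave, a solution of Theorem \ref{t1}, or a solution (\ref{old}). In
particular, for $s\neq0$ and any $a,b$ there are, up to these
symmetries, at least one and at most two such solutions other than plane
waves.
\end{theorem}

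For $s=0$, equation (\ref{quad}) leaves only $\kappa=0$ and the case
(\ref{d2}). So at zero walk-off the meromorphic waves other than plane
waves are just the phase-locked ones of \cite{lwm}.

The combination of a finiteness property of Laurent series with
Nevanlinna theory is due to Eremenko \cite{ere}, and the estimate drawn
from (\ref{five}) is of Clunie's type. Conte, Musette, Ng and Wu
\cite{cmnw} applied Eremenko's theorem to the Ginzburg--Landau
equations. For real envelopes and $d=0$, system (\ref{WV}) is a
H\'enon--Heiles system, whose elliptic solutions are studied in
\cite{dk}.

\section{Cnoidal and solitary waves with walk-off}\label{sreal}

Now let $a,b$ and $d\ne0$ be real, so that $s$ is imaginary and
$C_1,C_2$ are real. We count $0$ as imaginary. The roots of (\ref{quad})
are imaginary exactly when $(C_1-C_2)^2+4s^2C_2\ge0$.

Take an imaginary root $\kappa$. Then $P,g_2,g_3$ are real and $Y$ is
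imaginary. Give $s,\kappa$ weight $1$ and $C_1,C_2$ weight $2$. The
coefficients of $z^j$ in $zf$, $z^2w$ and $z^2v$ are real homogeneous
polynomials of weight $j$, so
\[
\overline{f(\bar z)}=-f(-z),\qquad\overline{w(\bar z)}=w(-z),\qquad
\overline{v(\bar z)}=v(-z).
\]
Assume that the roots of $4e^3-g_2e-g_3$ are real, with
$e_3<e_2\le e_1$. Let $\omega'$ be the imaginary half-period. If
$e_1=e_2$, then $\theta>0$ and $\omega'=i\pi/(2\theta)$. The line
$\mathbb R+\omega'$ contains no pole. Define $\Lambda$ by
$w(z+2\omega')=\Lambda w(z)$. The symmetry above shows that $\Lambda$ is
real and that $\overline{w(\xi+\omega')}=\Lambda\tw(\xi+\omega')$ for
real $\xi$. Consequently
\begin{equation}\label{real}
W(\xi)=|\Lambda|^{-1/2}w(\xi+\omega'),\qquad
V(\xi)=\Lambda^{-1}v(\xi+\omega')
\end{equation}
solves (\ref{WV}) with $\epsilon=\mathrm{sign}\,\Lambda$. The
intensities $|W|^2=\epsilon w\tw$ and $|V|^2=v\tv$ are periodic if
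$e_2<e_1$, and are polynomials in $\tanh\theta\xi$ if $e_1=e_2$.

To find the sign we use
\[
|f(\xi+\omega')|^2=\Lambda e^{-4s\omega'}\bigl(\wp(\xi+\omega')-P\bigr),
\qquad e_3\le\wp(\xi+\omega')\le e_2 .
\]
Since $Y^2\le0$, either $P\le e_3$ and $\epsilon=1$, or
$e_2\le P\le e_1$ and $\epsilon=-1$. The relative phase
$\phi=\arg(V\bar W^2)$ is not constant, because $e^{2i\phi}$ continues
analytically to $\tw^2v/(w^2\tv)=1-4sz+O(z^2)$.

Conversely, let $(W,V)$ solve (\ref{WV}) on $\mathbb R$, where
$W\not\equiv0$ extends meromorphically to $\mathbb C$ and is not a plane
wave. Then $V$ also extends, by the first equation, and Theorem \ref{t2}
applies. The poles form a set $z_0+L$ that is invariant under
conjugation and misses $\mathbb R$. Hence $L=\bar L$ and
$z_0-\bar z_0\in L$. If $L$ were zero, real or a rhombic lattice, there
would be a real pole. So $L$ is rectangular or imaginary, which means
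$e_3<e_2\le e_1$, and $z_0\in\mathbb R+\omega'+L$. By (\ref{d1}),
$C_1=0$ would make $L$ real, so $C_1\neq0$. As $g_2$ is real, (\ref{g})
shows that $\kappa$ is imaginary. Finally, the condition
$\tw=\epsilon\bar W$ forces the gauge factor to satisfy
$\epsilon|\gamma|^2\Lambda=1$.

\begin{theorem}\label{t3}
Let $d\neq0$. Apart from plane waves and solutions with $W\equiv0$, the
solutions of (\ref{WV}) on $\mathbb R$ for which $W$ extends
meromorphically to $\mathbb C$ are, up to translation and phase
rotation, exactly the waves (\ref{real}) for which $\kappa$ is an
imaginary root of (\ref{quad}) and one row of Table \ref{tab} applies.
All are bounded and none is phase-locked.
\end{theorem}

\begin{table}[h]
\caption{Four families of waves with walk-off\label{tab}}
\begin{center}
\begin{tabular}{|l|l|l|r|l|}\hline
 & roots & position of $P$ & $\epsilon$ & wave\\ \hline
(A) & $e_3<e_2<e_1$ & $P\le e_3$ & $1$ & cnoidal\\ \hline
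(B) & $e_3<e_2<e_1$ & $e_2\le P\le e_1$ & $-1$ & cnoidal\\ \hline
(C) & $e_3<e_2=e_1$ & $P\le e_3$ & $1$ & solitary, $W$ on a background\\
\hline
(D) & $e_3<e_2=e_1$ & $P=e_1$ & $-1$ & solitary, $W$ bright\\ \hline
\end{tabular}
\end{center}
\end{table}

To see how large families (A) and (B) are, we prescribe the curve first.
Take real $g_2,g_3$ with $\Delta>0$ and a point $(P_1,Y_1)$ of the cubic
with $P_1$ real and $Y_1\neq0$ imaginary. Relations (\ref{tan})
determine imaginary $n,Y_2$ and real $P_2$. With $s=2\kappa+\lambda-n$,
the two spectral equations
\[
\kappa^3-3\kappa(P_1+s^2)+Y_1=0,\qquad
\lambda^3-3\lambda(P_2+s^2)+Y_2=0
\]
are cubic curves in the $(\kappa,\lambda)$-plane.

At a common point at infinity, $\kappa$ and $\lambda$ would belong to
$\{0,\pm\sqrt3s_0\}$, where $s_0=2\kappa+\lambda$. As $\sqrt3$ is
irrational, this forces $s_0=\kappa=\lambda=0$. So the curves have nine
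finite intersections, counted with multiplicity. The involution
$(\kappa,\lambda)\mapsto(-\bar\kappa,-\bar\lambda)$ permutes them and
must fix one. At this point $\kappa,\lambda,s$ are imaginary, (\ref{PY})
defines real $C_1,C_2$, and (\ref{FG}) holds. Moreover $s\ne0$: we have
$\kappa\ne0$ because $Y_1\neq0$, so $s=0$ would give $C_1=C_2$ and then
$\Delta=0$ by (\ref{d2}).

\begin{theorem}\label{t4}
Every rectangular lattice, together with every real $P$ such that
$P<e_3$ or $e_2<P<e_1$, occurs for a wave of family (A) or (B),
respectively, with some real $a,b$ and $d\neq0$.
\end{theorem}

We next recover the five families of \cite{kos}. For $s=\kappa=0$ and
$\Delta>0$ we have $w=-(\sqrt{\wp-P}\,)'$. On $\mathbb R+\omega'$, the
choices $P=e_3,e_2,e_1$ give the products $\mathrm{cn\,dn}$,
$\mathrm{sn\,dn}$, $\mathrm{sn\,cn}$ of families (II), (III), (IV). By
(\ref{d2}), $C_1\ne C_2$. So (\ref{quad}) has an analytic root
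$\kappa=-sC_2/(C_1-C_2)+O(s^3)$, which is imaginary for small imaginary
$s$, and $\Delta$ stays positive. Each of these waves therefore
continues, with $a,b$ fixed, to an exact wave for every small $d$.

Families (I) and (V) are (\ref{old}) with
$C_1=C_2=C=\pm\sqrt{g_2/12}\neq0$. Write their invariant $g_3$ as
$8C^3+4C\eta$, and let $\kappa\to i\infty$ with
\[
s=\eta\kappa^{-3},\qquad C_2=C,\qquad C_1=C+s\kappa-sC/\kappa .
\]
Then (\ref{quad}) holds, and Theorem \ref{t1} gives
\[
P=\kappa^2+2C+O(\kappa^{-4}),\quad
g_2=12C^2-4C\eta\kappa^{-2}+O(\kappa^{-4}),\quad g_3\to8C^3+4C\eta .
\]
By (\ref{her}) and (\ref{spec}),
$f'/f=-(\wp+C)/\kappa+O(\kappa^{-2})$ locally uniformly away from the
poles. The mean of $f$ over a small circle about $0$ is $\kappa$. Hence
$f/\kappa\to1$ and $w\to\wp+C$. These two families are thus limits of
family (A).

We turn to the solitary waves. In family (D) we have $Y=0$ and
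$P=\theta^2/3$. For $\kappa\ne0$, equations (\ref{spec}), (\ref{PY}) and
(\ref{quad}) give
\[
\theta^2=\kappa^2-3s^2,\qquad C_1=-\tfrac13(\kappa-s)(\kappa-2s),\qquad
C_2=\frac{\kappa(\kappa^2+2s^2)}{3(s-\kappa)} .
\]
For $\kappa=0$ the same formulae follow from $C_2=0$, $g_2=12P^2$ and
$C_1\ne0$. So for every imaginary $\kappa\neq s$ with
$|\kappa|<\sqrt3|s|$ we obtain, after a phase rotation,
\begin{align*}
W&=\theta\sech\theta\xi\,(\theta\tanh\theta\xi+s-\kappa)\,
e^{(\kappa+2s)\xi},\\
V&=\bigl(B-2\kappa\theta\tanh\theta\xi-\theta^2\sech^2\theta\xi\bigr)\,
e^{2(\kappa+2s)\xi},\qquad B=C_2+\tfrac13(7\kappa^2-4s^2).
\end{align*}
For example, $s=i$ and $\kappa=0$ give
\[
W=\sqrt3\sech(\sqrt3\xi)\bigl(\sqrt3\tanh(\sqrt3\xi)+i\bigr)e^{2i\xi},
\quad V=\bigl(\tfrac43-3\sech^2(\sqrt3\xi)\bigr)e^{4i\xi},
\]
which solves $W''=-5W+6\bar WV$, $V''-14iV'=40V-6W^2$.

In family (C) the numbers $k,\tau$ of (\ref{deg}) are imaginary, and
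\[
W=\bigl((s-k)(\theta\tanh\theta\xi-\tau)
-\theta^2\sech^2\theta\xi\bigr)e^{(k+2s)\xi}.
\]
This family is not empty. Equation (\ref{dup}) and the two equations
(\ref{specd}) hold for $s=i$, $k_1=-2i$, $k_2=5i$ and
\[
\theta^2=\tfrac12(\sqrt{43}-3),\qquad
\tau_1=\tfrac{2i}9(2\theta^2-1),\qquad
\tau_2=\tfrac{5i}{36}(11-\theta^2).
\]

In family (C) the background of $W$ is nonzero, since $k=s$ in
(\ref{specd}) would give $\theta^2=s^2<0$. In family (D) the background
of $V$ is nonzero, since $B$ is real, $\kappa$ is imaginary, and
$B=-4s^2/3$ when $\kappa=0$. Therefore, for $d\neq0$, no nonzero wave
with both components tending to zero has a meromorphic envelope. This
applies in particular to the bright walking solitons of \cite{tmm}.

\section{Three-wave system and multicomponent cnoidal waves}

When the two fundamental waves are distinct, the travelling waves
satisfy, after scaling,
\begin{equation}\label{three}
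W_j''+id_jW_j'=b_jW_j+6\epsilon_j\bar W_k\bar W_l,\qquad
\{j,k,l\}=\{1,2,3\},
\end{equation}
where $\epsilon_j=\pm1$ and $W_3$ is the conjugate of the sum-frequency
envelope.

Fix a rectangular lattice and points $\rho_j\notin L$ with
$\rho_1+\rho_2+\rho_3=0$, such that $P_j=\wp(\rho_j)$ is real and
$Y_j=\wp'(\rho_j)$ is imaginary. By the addition theorem,
$\sum\zeta(\rho_j)$ is imaginary. We impose
\begin{equation}\label{spec3}
\kappa_j^3-3\kappa_j(P_j+s^2)+Y_j=0,\qquad
s=\sum_{j=1}^3\bigl(\kappa_j+\zeta(\rho_j)\bigr).
\end{equation}
As in the proof of Theorem \ref{t4}, these three cubics in the
$\kappa_j$ have no common point at infinity. They have $27$ solutions
with multiplicity, so at least one solution is imaginary.

Let $f_j$ be the corresponding Hermite functions, and let $C_j$ be the
type of $\psi_j=sf_j-f_j'$. The product $e^{-sz}f_1f_2f_3$ is elliptic.
By (\ref{polar}) and the multiplier argument of Section 2,
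\[
\psi_j''+4s\psi_j'+(3s^2+6C_k+6C_l)\psi_j=6e^{sz}\psi_k(-z)\psi_l(-z).
\]
Choose imaginary $\nu_j$ with $\sum\nu_j=-s$ and put
$w_j=e^{\nu_jz}\psi_j$. The multipliers $\Lambda_j$ of the $w_j$ for the
period $2\omega'$ are real and have product $1$. As in (\ref{real}), the
functions $W_j=|\Lambda_j|^{-1/2}w_j(\xi+\omega')$ have periodic
intensities and solve (\ref{three}) with
\[
\epsilon_j=\mathrm{sign}\,\Lambda_j,\qquad id_j=4s-2\nu_j,\qquad
b_j=-(\nu_j-s)(\nu_j-3s)-6C_k-6C_l .
\]

The effective walk-off $\sum d_j=-14is$ is nonzero for generic
$\rho_1,\rho_2$. Otherwise (\ref{spec3}) would hold with $s=0$ on an
open set of complex pairs $(\rho_1,\rho_2)$, for some branches
$\kappa_j(\rho_j)$. Differentiating the last equation would show that
$\kappa_1(\rho)+\zeta(\rho)$ is linear in $\rho$. Since $\kappa_1$ takes
at most three values on $\rho+L$, it would then be an elliptic function
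with a single simple pole, which is impossible.

\section{Conclusions}

The elliptic solutions of the optical cascading equations do not depend
on phase locking. For every nonzero effective walk-off the complexified
travelling-wave system has explicit solutions, labelled by the roots of
(\ref{quad}). Apart from plane waves, they are its only meromorphic
solutions with nonzero components. The physical ones form the four
families of Table \ref{tab}, and the five Lam\'e families of \cite{kos}
are their limits. The same spectral equation gives cnoidal waves of the
three-wave system.

The classification does not cover envelopes with branch points, such as
those suggested by the roots $p=\pm i\sqrt3$ in Section 3. We make no
claim about the stability of the new waves or about completeness for the
three-wave system.

\end{document}
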